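\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algorithm}[theorem]{Algorithm}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\d{\delta}
\def\e{\varepsilon}
\def\l{\lambda}
\def\tcr{{\rm cr}}
\def\rcr{{\overline{\rm cr}}}
\def\st{{\rm stress}}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\avg}{avg}
\renewcommand{\paragraph}[1]{\subsubsection*{#1}}

\title[Stress minimization approximates the crossing number]{Stress Minimization Approximates the Crossing Number of Random Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take a random geometric graph in a planar convex body, forget its coordinates, and draw it by minimizing the Kamada--Kawai stress of its graph distances. We prove that the number of crossings is within a constant factor of the crossing number once the mean degree exceeds a constant, and within a factor $1+o(1)$ if the mean degree tends to infinity. In dimension $d\ge3$, minimizing stress in $\R^d$ and projecting onto any plane gives a constant factor. The guarantees extend to all local optima of small stress, and one of these can be computed from the abstract graph in polynomial time.
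\end{abstract}

\maketitle

\section{Introduction}

A \emph{drawing} of a graph $G$ places the vertices at distinct points of the plane and joins adjacent vertices by curves. The \emph{crossing number} $\tcr(G)$ is the least number of edge crossings in a drawing. The \emph{rectilinear crossing number} $\rcr(G)$ is the least number when all edges are straight. Computing $\tcr(G)$ is NP-hard~\cite{GJ}. Programs that draw large graphs usually ignore crossings and minimize a different quantity, the stress. Experiments associate low stress with few crossings~\cite{KPS}. We prove that, for random geometric graphs, minimizing the former does approximately minimize the latter.

\paragraph{Random Geometric Graphs (RGGs).}
Fix $d\ge2$ and a convex body $W\subset\R^d$ of volume one. The vertices of the RGG $G$ form a Poisson point process of intensity $t$ in $W$, and two of them are adjacent if their distance is at most $\d=\d_t$. The mean degree is of order $\l:=t\d^d$. We always let $\d\to0$. The case of bounded $\l$ is the \emph{thermodynamic regime}, and $\l\to\infty$ is the \emph{dense regime}.

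\paragraph{Stress.}
Let $V$ be the vertex set of the largest component of $G$, and let $d_G$ be the graph distance. A \emph{layout} is a map $f\colon V\to\R^d$, $u\mapsto f_u$. For a fixed $\alpha\in[0,2]$ we put
\[
\st(f)=\sum_{\{u,v\}\subset V}d_G(u,v)^{-\alpha}\bigl(|f_u-f_v|-d_G(u,v)\bigr)^2 .
\]
The choices $\alpha=0,1,2$ give the objectives of Kruskal~\cite{Kr}, Sammon~\cite{Sa}, and Kamada and Kawai~\cite{KK}. The stress depends only on the abstract graph. Minimizing it is NP-hard in general~\cite{DHKLU}.

\paragraph{Earlier Work.}
Chimani, D\"oring and Reitzner~\cite{CDR} pointed out that approximating the crossing number by way of stress lacked a mathematical justification. They projected the \emph{given coordinates} of an RGG onto a plane and found $\Theta(t^4\d^{2d+2})$ crossings. Comparison with the crossing lemma gave a constant approximation ratio for $d=2$, and a ratio depending on the edge density for $d\ge3$. They also showed that the crossings and the Euclidean stress of such a projection are positively correlated, as functions of the random point set. Limit theorems for these projections followed in~\cite{DJ,DGHL}. None of these results concerns a layout that minimizes stress, and we know of no earlier crossing guarantee for such layouts.

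A second line of research recovers the positions of the vertices from the abstract graph~\cite{ACPV,DDHM}, or studies the stability of stress minimization under noise~\cite{AV}. Those error bounds are global. Crossings are decided at the scale of a single edge, and at bounded degree the available error bounds for long graph distances are far larger than that scale.

\paragraph{Contribution.}
We show that a layout of locally minimal and small stress reproduces the hidden geometry at \emph{all} scales, down to the length of an edge. In the dense planar case it does so even below this length, on average. Together with matching lower bounds for $\tcr(G)$, this gives approximation guarantees for every stress minimizer and for the following procedure.

\begin{algorithm}\label{alg}
Given the abstract graph $G$ and the dimension $d$, lay out the largest component in $\R^d$ by trilateration from $d+1$ vertices, using the choice of vertices that gives the least stress. Move single vertices as long as this lowers the stress noticeably. If $d\ge3$, project onto any plane.
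\end{algorithm}

\section{A Tour of the Main Results}\label{sec:tour}

We call a layout \emph{settled} if no move of a single vertex lowers its stress by more than $1/|V|$. For $\eta>0$ we call it \emph{$\eta$-admissible} if it is settled and
\[
\st(f)\le\d^\eta\,\st(0),
\]
where $0$ is the layout that puts all vertices at one point.

Given $f$ and a two-dimensional plane $L\subset\R^d$, draw the largest component with straight edges at the projected positions $f_u|_L$. Draw the other components with straight edges in any way, apart from it and from each other. Let $\tcr(f,L)$ be the number of pairs of independent edges that meet. A small perturbation removes degeneracies and creates no new such pair, so $\tcr(G)\le\rcr(G)\le\tcr(f,L)$. For $d=2$ there is no projection, and we write $\tcr(f)$.

\begin{theorem}\label{th:main}
There is a constant $\l_0=\l_0(W)$ such that the following holds for all $\alpha\in[0,2]$ and $\eta>0$, with $c,C>0$ depending only on $W,\alpha,\eta$. If $t\d^d\ge\l_0$, then with high probability
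\[
c\,t^4\d^{2d+2}\le\tcr(G)\le\tcr(f,L)\le C\,t^4\d^{2d+2}
\]
for all $\eta$-admissible layouts $f$ and all planes $L$.
\end{theorem}

In the plane the ratio tends to one as the degree grows, however slowly.

\begin{theorem}\label{th:sharp}
Let $d=2$ and $t\d^2\to\infty$. With high probability, uniformly over all $\eta$-admissible layouts $f$,
\[
\tcr(f)=(1+o(1))\,\tcr(G)=\Bigl(\frac\pi9+o(1)\Bigr)t^4\d^6 .
\]
\end{theorem}

The next statement shows that these theorems cover the layouts one cares about.

\begin{theorem}\label{th:alg}
If $t\d^d\ge\l_0$, then with high probability every global minimizer of the stress is $\frac13$-admissible, and so is the layout found by Algorithm~\ref{alg}. For fixed $d$ and rational $\alpha$, the algorithm runs in polynomial time.
\end{theorem}

The core of the paper is Theorem~\ref{th:rigid}. It says that, after scaling and an isometry, two vertices at distance $r$ are displaced relative to each other by at most about $r^\beta$, where $\beta<1$ and lengths are measured in units of $\d$. To see why, compare the forces that act on two nearby vertices $u$ and $v$. The distance from $u$ to a remote vertex $z$ may have a large error. But shortest paths are almost straight, so the distance from $v$ to $z$ has almost the same error, and the errors cancel in the comparison. The remote vertices therefore hold $u$ and $v$ in the correct relative position, and we show that they overpower the nearby ones. For the Kamada--Kawai weights in the plane this is a borderline situation, since every dyadic range of distances carries the same total weight.

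Section~\ref{sec:dist} provides the estimates for graph distances, and Section~\ref{sec:stress} analyzes admissible layouts. Sections~\ref{sec:cr}, \ref{sec:sharp} and~\ref{sec:alg} prove Theorems~\ref{th:main}, \ref{th:sharp} and~\ref{th:alg}.

\section{Notation and Tools}\label{sec:tools}

We rescale by $N:=1/\d$. The vertices then form a Poisson process of intensity $\l\ge\l_0$ in $\Omega:=NW$, edges join points at distance at most one, and
\[
t^4\d^{2d+2}=\l^4N^{2d-2}.
\]
We identify vertices with their positions and assume that $N$ is large. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. Constants depend only on $W$ and $\alpha$ unless stated otherwise. They never depend on $\l$ or $N$. We put $\dir(y)=y/|y|$, and let $\dir(0)$ be any unit vector. The set $Z$ is a maximal $1$-separated subset of $\Omega$, so $|Z|\asymp N^d$.

Shrinking an inscribed ball towards a point $y\in\Omega$ shows that $\Omega\cap B(y,s)$ contains a ball of radius $\gtrsim s$ whenever $s\lesssim N$. We also use the following known results.

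\begin{enumerate}[(T1)]
\item In a convex body, if a closed set separates two points, then so does one of its components (the Phragm\'en--Brouwer property~\cite[\S57]{Ku}).
\item Let $A,A'$ be events in a finite product space. Suppose each $\omega\in A'$ has a set of at most $b$ coordinates such that every element of $A$ differs from $\omega$ in at least $j$ of them. Then $\P(A)\P(A')\le\exp(-j^2/4b)$. This is a form of Talagrand's inequality~\cite{Ta}.
\item Every continuous map from $K_5$ to the plane sends two independent edges to intersecting sets (van Kampen, Hanani, Tutte; see~\cite{Tu}).
\item Every graph $H$ has a partition into two parts, each with at least a third of the vertices, that cuts $O\bigl(\tcr(H)+\sum_v\deg(v)^2\bigr)^{1/2}$ edges~\cite{PSS}. We ignore graphs with a single vertex.
\item Let $\Gamma$ be the largest cluster of supercritical Bernoulli bond percolation on $\{-n,\dots,n\}^d$. With high probability $|\Gamma|\gtrsim n^d$~\cite{DP}, and every connected $S\subset\Gamma$ with $C(\log n)^{d/(d-1)}\le|S|\le|\Gamma|/2$ has $\gtrsim|S|^{1-1/d}$ boundary edges in $\Gamma$~\cite[Corollary~1.4]{Pe}.
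\end{enumerate}

Partition $\R^d$ into cubes of side $1/(2\sqrt d)$. Vertices in touching cubes are adjacent. A cube in $\Omega$ is \emph{full} if it contains at least half its expected number of vertices. By choosing $\l_0$ large, we make the probability of this as close to one as we wish.

\section{Graph Distances in an RGG}\label{sec:dist}

Shape theorems for RGGs of fixed intensity are known; see~\cite{YCG,LV}. We need a version that is uniform in $\l$ and valid up to the boundary, so we give a proof. Its ingredients are standard. The auxiliary metric follows an idea of Garet and Marchand~\cite{GM}, and the use of isotropy follows Howard and Newman~\cite{HN}.

\subsection{Local Connectivity}
In this subsection we also allow $\Omega=\R^d$. A vertex is \emph{$\ell$-large} if its component has Euclidean diameter at least $\ell$. This can be decided within distance $\ell+1$ of the vertex.

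\begin{lemma}\label{le:unique}
Let $y\in\Omega$, $1\le\ell\le r\le N$ and $U=\Omega\cap B(y,r)$. With probability at least $1-Cr^de^{-c\ell}$, the subgraph induced on $U$ has at most one component of diameter at least $\ell$.
\end{lemma}

\begin{proof}
Suppose there are two. Let $S$ be the vertex set of one, and let $S'$ consist of all other vertices in $U$. Put $Y=\{x\in U:\dist(x,S)=\dist(x,S')\}$. Since $\dist(S,S')>1$, no point of $Y$ has a vertex of $U$ within distance $1/2$. So $Y$ misses all edges in $U$. By (T1), a component $Y_0$ of $Y$ separates our two components.

We claim that $\diam Y_0\gtrsim\ell$. Fix $x_0\in Y_0$, and pick vertices $a,a'$ in the two components at distance at least $\ell/2$ from $x_0$. If $\diam Y_0\le\ell/4$, the points $b\in U$ for which $[a,b]$ or $[a',b]$ meets $Y_0$ lie in two cones, of total volume $\lesssim r^d(\diam Y_0/\ell)^{d-1}$. These points must exhaust $U$, whose volume is $\asymp r^d$. The claim follows.

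A maximal $2$-separated subset of $Y_0$ thus has $j\gtrsim\ell$ points, and it is connected by steps of length at most $4$. Round these points to a fixed lattice, with error at most $1/8$. There are at most $r^dC^j$ possible outcomes. For each, the balls of radius $1/4$ around the rounded points meet $U$ in $j$ disjoint sets of volume $\gtrsim1$, all free of vertices. This has probability at most $e^{-c\l j}$. Sum over $j$, with $\l_0$ large.
\end{proof}

\begin{lemma}\label{le:density}
Let $y\in\Omega$, $\ell\ge1$ and $C\ell\le r\le N$. With probability at least $1-C\ell^d\exp(-c(r/\ell)^d)$, the ball $B(y,r)$ contains $\lesssim\l r^d$ vertices, and $\gtrsim\l r^d$ of them are $\ell$-large.
\end{lemma}

\begin{proof}
The upper bound is a Poisson tail estimate. For the lower bound, take a ball of radius $\asymp r$ in $\Omega\cap B(y,r)$, and consider the cubes in the concentric ball of half the radius. By the usual Peierls bound for site percolation, each has probability at least $1/2$ to start a chain of full cubes that reaches distance $\ell+1$. These events split into $O(\ell^d)$ families, each consisting of $\gtrsim(r/\ell)^d$ independent events. Apply Hoeffding's inequality to each family.
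\end{proof}

From now on $\e=1/(100d)$. A \emph{scale} is a power of two $s\ge s_0$, where $s_0$ is a large constant. If $\Omega$ is bounded, scales are at most $\bar s$, the least power of two exceeding $\diam\Omega$. An event is \emph{very likely at scale $s$} if it fails with probability at most $C\exp(-s^c)$. This notion is stable under intersecting polynomially many events.

\begin{lemma}\label{le:crude}
Let $x\in\Omega$ and $\ell=s^\e$. The following is very likely at scale $s$. Every point of $\Omega\cap B(x,s^2)$ has an $\ell$-large vertex within distance $\ell^2$, and any two $\ell$-large vertices $u,v\in B(x,s^2)$ satisfy $d_G(u,v)\lesssim\ell^{2d}(1+|u-v|)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{le:density} with $r=\ell^2/2$ and Lemma~\ref{le:unique} with $r=10\ell^2$ at all points of a $1$-net of $\Omega\cap B(x,2s^2)$. This gives the first assertion. It also shows that $\ell$-large vertices at distance at most $3\ell^2$ are connected inside a ball of radius $10\ell^2$. On a shortest path inside this ball, the vertices in even positions are $1$-separated, so the path has $O(\ell^{2d})$ edges. For general $u,v$, follow $[u,v]$ in unit steps and use the first assertion.
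\end{proof}

\subsection{A Shape Theorem}

\begin{proposition}\label{prop:shape}
Let $\Omega=\R^d$. There is a number $\mu=\mu(\l)$ with $1\le\mu\lesssim1$ such that, very likely at scale $s$, all $s^\e$-large vertices $u,v\in B(0,s)$ satisfy
\[
\bigl|d_G(u,v)-\mu|u-v|\bigr|\lesssim s^{3/5}.
\]
Moreover, $\mu\to1$ as $\l\to\infty$.
\end{proposition}

\begin{proof}
Put $\ell=s^\e$ and $K=\ell^{2d+2}\le s^{0.03}$. A step between points $y,y'\in\R^d$ costs $1$ if it is an edge of $G$. Otherwise it is a \emph{jump} and costs $K(1+|y-y'|)$. Let $T_s(x,y)$ be the least cost of a chain of steps from $x$ to $y$. This is a metric, its law is invariant under isometries, and $|x-y|\le T_s(x,y)\le K(1+|x-y|)$.

\emph{Comparison with $d_G$.} On the event of Lemma~\ref{le:crude}, we claim that $T_s=d_G$ for $\ell$-large vertices in $B(0,10s)$. An optimal chain between them stays in $B(0,s^2)$. Consider its part between two consecutive $\ell$-large vertices $p,q$. If this is not a single edge, it consists of $j\ge1$ jumps and at most $j-1$ paths of diameter less than $\ell$. Its cost is then at least $(K/\ell)(1+|p-q|)\ge d_G(p,q)$. The claim follows.

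\emph{Concentration.} Fix $x,y\in B(0,10s)$, and use cubes of diameter one as coordinates. Only finitely many affect $T_s(x,y)$. An optimal chain of cost at most $b$ has vertices in at most $b+1$ cubes, and at most two in each. Changing the process in $j$ of these cubes, and arbitrarily outside them, turns at most $4j$ edges of the chain into jumps. This adds at most $8Kj$ to its cost. By (T2),
\[
\P(T_s(x,y)\le b)\,\P(T_s(x,y)\ge b+a)\le\exp\Bigl(-\frac{a^2}{256K^2(b+1)}\Bigr).
\]
Only $b\lesssim Ks$ matters. Let $m_s(r)$ be the least median of $T_s(0,re_1)$. Take $a=s^{3/5}$ and a union bound over a $1$-net. Very likely,
\begin{equation}\label{eq:conc}
T_s(x,y)=m_s(|x-y|)+O(s^{3/5})\qquad\text{for all }x,y\in B(0,10s).
\end{equation}

\emph{Linearity.} Let $a,b\ge0$ with $a+b\le4s$, and let $z=(a+b)e_1$. View an optimal chain from $0$ to $z$ as a polygonal curve. Its first point at distance $a$ from $0$ comes no later than its last point at distance $b$ from $z$. Cutting the chain at these points costs $O(K)$. So \eqref{eq:conc}, which has positive probability, gives $m_s(a+b)\ge m_s(a)+m_s(b)-O(s^{3/5})$. The triangle inequality gives the reverse bound. Hence
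\begin{equation}\label{eq:add}
m_s(a+b)=m_s(a)+m_s(b)+O(s^{3/5}).
\end{equation}
Both $T_s$ and $T_{2s}$ very likely equal $d_G$ on a pair of $(2s)^\e$-large vertices close to $0$ and $se_1$. Therefore $m_{2s}(s)=m_s(s)+O(s^{3/5})$, and so $m_{2s}(2s)=2m_s(s)+O(s^{3/5})$. Thus $m_s(s)/s$ has a limit $\mu\ge1$, and $m_s(s)=\mu s+O(s^{3/5})$. Taking $s=s_0$ shows $\mu\lesssim1$.

The bounded function $\phi(r)=m_s(r)-rm_s(s)/s$ satisfies \eqref{eq:add} and vanishes at $s$. For $r\in[0,s]$, one of $2r$ and $2r-s$ lies in $[0,s]$. So $2|\phi(r)|\le\sup_{[0,s]}|\phi|+O(s^{3/5})$. It follows that $\phi=O(s^{3/5})$ on $[0,s]$, and then on $[0,2s]$. With \eqref{eq:conc} this proves the first assertion.

Finally, fix $s$ and let $\l\to\infty$. The vertices become dense in $B(0,2s)$, so with high probability $d_G(u,v)\le|u-v|+2$ throughout $B(0,s)$. Hence $\limsup\mu\le1+O(s^{-2/5})$ for every $s$.
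\end{proof}

\subsection{The Regularity Radius}
We return to $\Omega=NW$ and put $d_0=d_G/\mu$. Note that $d_0(u,v)\gtrsim\max(1,|u-v|)$ for $u\ne v$.

\begin{proposition}\label{prop:reg}
With high probability there is a $1$-Lipschitz function $R$ on $\Omega$, bounded below by a large constant, with
\begin{equation}\label{eq:moment}
\max R\le(\log N)^C,\qquad\sum_{x\in Z}R(x)^{4d+1}\lesssim N^d,
\end{equation}
such that the following hold for all $x\in\Omega$ and $\sqrt{R(x)}\le s\le\diam\Omega$.
\begin{enumerate}[\rm(R1)]
\item $\bigl|d_0(u,v)-|u-v|\bigr|\lesssim s^{4/5}$ for all $u,v\in V\cap B(x,s)$.
\item If $y\in\Omega\cap B(x,s)$ and $C\sqrt s\le r\le s$, then $B(y,r)$ contains $\lesssim\l r^d$ vertices of $G$, and $\gtrsim\l r^d$ vertices of $V$.
\item If $x\in V$, then $\sum_{z\in V,\,0<|z-x|\le s}d_0(x,z)^{1-\alpha}\lesssim\l s^{d-\alpha+1}$.
\item Every component other than $V$ that meets $B(x,1)$ lies in $B(x,R(x))$.
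\end{enumerate}
\end{proposition}

The upper bounds clearly persist for $s>\diam\Omega$. Also, $|V|\asymp\l N^d$.

\begin{proof}
Let $x\in Z$, let $s$ be a scale, and put $\ell=s^\e$. Call $(x,s)$ \emph{regular} if
\begin{enumerate}[(a)]
\item $\bigl|d_G(u,v)-\mu|u-v|\bigr|\le s^{4/5}$ for all $\ell$-large $u,v\in B(x,s)$, and
\item for each $y\in\Omega\cap B(x,s)$, the ball $B(y,\sqrt s)$ contains $\lesssim\l s^{d/2}$ vertices, of which $\gtrsim\l s^{d/2}$ are $\ell$-large.
\end{enumerate}
This event depends only on the process in $B(x,Cs)$. We show that it is very likely. For (b), apply Lemma~\ref{le:density} on a net, with $r=\sqrt s/2$ and $r=2\sqrt s$. For (a), extend the process to $\R^d$. This only shortens distances, so Proposition~\ref{prop:shape} gives the lower bound on $d_G$.

For the upper bound take a scale $\sigma\asymp s^{3/4}$; we may enlarge $s_0$ so that one exists. Contract $[u,v]$ towards the center of an inscribed ball of $\Omega$, by the factor $1-C_1\sigma/N$. The segment moves by $O(C_1\sigma)$, and its distance from $\partial\Omega$ becomes $\gtrsim C_1\sigma$. Cut it into $O(s/\sigma)$ pieces of length at most $\sigma/2$. By Lemma~\ref{le:crude}, choose $\ell$-large vertices within $\ell^2$ of the division points. Apply Proposition~\ref{prop:shape} at scale $\sigma$ around all integer points of $B(x,3s)$. It joins consecutive chosen vertices by paths with $O(\sigma)$ edges, which stay in $\Omega$ if $C_1$ is large. Lemma~\ref{le:crude} connects $u$ and $v$ to the two ends. Altogether
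\[
d_G(u,v)\le\mu|u-v|+O\bigl((s/\sigma)\sigma^{3/5}+\ell^{2d}\sigma\bigr)\le\mu|u-v|+s^{4/5}.
\]

Let $r_0(x)$ be the least scale from which on all $(x,s)$ are regular. With high probability it exists and is at most $(\log N)^C$, for all $x\in Z$. The number of $x$ with $(x,s)$ irregular has mean $\lesssim N^d\exp(-s^c)$. By the bounded range of dependence, its variance is $\lesssim N^ds^d\exp(-s^c)$. Chebyshev's inequality thus gives $\sum_xr_0(x)^q\lesssim N^d$ with high probability, for any fixed $q$. Hence
\[
R(y)=\max_{x\in Z}\bigl(C_0\,r_0(x)^{2d+2}-|x-y|\bigr),
\]
with a large constant $C_0$, satisfies \eqref{eq:moment}.

Regularity at scale $\bar s$ shows that the $\bar s^\e$-large vertices form one component of size $\gtrsim\l N^d$, and that all other components have size $\lesssim\l N^{d/2}$. So this component is $V$. By downward induction, for each scale $s\ge r_0(x)$ all $s^\e$-large vertices in $B(x,s)$ belong to $V$. Indeed, by (b) at scale $2s$ this ball contains a $(2s)^\e$-large vertex, and (a) connects them to it. This proves (R4).

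Let $x'\in Z$ be nearest to $x\in\Omega$, so that $\sqrt{R(x)}\ge r_0(x')^{d+1}$. Properties (R1) and (R2) hold for all $s\ge r_0(x')$. They follow from (a) and (b) at a scale comparable to $s$, by covering and packing. In (R3), the vertices within distance $r_0(x')$ of $x$ contribute $\lesssim\l r_0(x')^{d+1}\le\l s$. For the others $d_0(x,z)\asymp|x-z|$, and we sum over dyadic annuli.
\end{proof}

From now on we work on the event of Proposition~\ref{prop:reg}.

\subsection{Shortest Paths are Straight}
The next lemma is a version of Newman's straightness argument~\cite{Ne}.

\begin{lemma}\label{le:straight}
Let $u,z\in V$ and $R(u)\le a\le|z-u|/4$. Let $p$ be the first vertex at distance at least $a$ from $u$ on a shortest path from $u$ to $z$. Then
\[
|\dir(p-u)-\dir(z-u)|\lesssim a^{-1/10}.
\]
\end{lemma}

\begin{proof}
For each $j\ge0$ with $2^{j+1}a\le|z-u|$, mark the first vertex of the path at distance at least $2^ja$ from $u$. Mark $z$ as well. Let $q,q'$ be consecutive marked vertices, at distances $A\le B\lesssim A$ from $u$. Since $d_0$ is additive along the path, (R1) gives $|q-q'|-(B-A)\lesssim A^{4/5}$. On the other hand,
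\[
|q-q'|^2=(B-A)^2+AB\,|\dir(q-u)-\dir(q'-u)|^2 .
\]
So the two directions differ by $O(A^{-1/10})$. Sum over $j$.
\end{proof}

For $u,v,z\in V$ put $\Delta_z(u,v)=d_0(u,z)-d_0(v,z)-|u-z|+|v-z|$.

\begin{lemma}\label{le:cancel}
If $\rho\ge|u-v|+R(u)+R(v)$, then $|\Delta_z(u,v)|\lesssim\rho^{9/10}$ for all $z\in V$.
\end{lemma}

\begin{proof}
Put $a=\rho^{11/10}$. If $|z-u|\le4a$, use (R1). Otherwise take $p$ as in Lemma~\ref{le:straight}. Then
\[
d_0(v,z)-d_0(u,z)\le d_0(v,p)-d_0(u,p)\le|v-p|-|u-p|+O(a^{4/5}).
\]
For $|y-u|\ge a$ we have $|v-y|-|u-y|=(u-v)\cdot\dir(y-u)+O(\rho^2/a)$. Using this for $y=p$ and $y=z$ gives
\[
-\Delta_z(u,v)\lesssim a^{4/5}+\rho^2/a+\rho a^{-1/10}\lesssim\rho^{9/10}.
\]
Now exchange $u$ and $v$.
\end{proof}

\section{Layouts of Small Stress}\label{sec:stress}

Let $f$ be $\eta$-admissible. We divide $f$ by $\mu$ and replace $d_G$ by $d_0$. This multiplies all stresses by $\mu^{\alpha-2}\le1$, so $f$ stays admissible. Sums over $z$ run over $V$.

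\subsection{Forces and Weights}
For $z\ne u$ put $w_{uz}=d_0(u,z)^{-\alpha}$ and
\[
F_{uz}=w_{uz}\bigl(|f_u-f_z|-d_0(u,z)\bigr)\dir(f_u-f_z).
\]
Let $w_{uu}=0$ and $F_{uu}=0$. The part of the stress that involves $u$ is $\Phi_u(f_u)$, where $\Phi_u(y)=\sum_zw_{uz}(|y-f_z|-d_0(u,z))^2$. By convexity of the norm,
\[
\Phi_u(f_u+y)\le\Phi_u(f_u)+2y\cdot\sum_zF_{uz}+|y|^2\sum_zw_{uz}.
\]
Choose the best $y$. As $f$ is settled and $\sum_zw_{uz}\lesssim|V|$, we obtain
\begin{equation}\label{eq:balance}
\Bigl|\sum_zF_{uz}\Bigr|\lesssim1\qquad\text{for all }u\in V.
\end{equation}

By (R1) and (R2), an annulus $s<|z-u|\le2s$ with $s\ge\sqrt{R(u)}$ has total weight $\lesssim\l s^{d-\alpha}$. Put
\[
D(\rho)=\l\int_\rho^Ns^{d-\alpha-1}\,ds\ \ge\ \l\rho^{d-\alpha}\log(N/\rho).
\]
For $\sqrt{R(u)}\le\rho=o(N)$ and every unit vector $n$, we have
\begin{equation}\label{eq:stiff}
\sum_{|z-u|>\rho}w_{uz}\bigl(n\cdot\dir(u-z)\bigr)^2\asymp\sum_{|z-u|>\rho}w_{uz}\asymp D(\rho).
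\end{equation}
Only the lower bound needs an argument. The set $\Omega\cap B(u,s)$ contains a ball of radius $\asymp s$, and hence a smaller such ball on which $|n\cdot(z-u)|\gtrsim s$. By (R2) this ball contributes $\gtrsim\l s^{d-\alpha}$. Sum over dyadic $s$ between $C\rho$ and $\diam\Omega$.

\subsection{The Global Shape}
Fix $d+1$ balls of radius $\asymp N$ in $\Omega$ around the corners of a regular simplex, each of radius much smaller than its side. An \emph{anchor tuple} $p_0,\dots,p_d$ has one vertex of $V$ in each ball. By (R2), each ball contains $\gtrsim|V|$ vertices of $V$. For every anchor tuple, $u\in\Omega$ and $y\in\R^d$,
\begin{equation}\label{eq:tri}
|y-u|\lesssim\sum_i\bigl||y-p_i|-|u-p_i|\bigr|.
\end{equation}
This is clear if the sum exceeds $N$. Otherwise, taking differences of squared distances bounds each $(y-u)\cdot(p_i-p_0)$ by $O(N)$ times the sum.

\begin{proposition}\label{prop:global}
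There is $\theta=\theta(\eta)>0$ such that, after applying an isometry to $f$, the displacements $g_u:=f_u-u$ satisfy $\max_u|g_u|\le N^{1-\theta}$.
\end{proposition}

\begin{proof}
Put $\kappa=\min(\eta/2,1/5)$. All weights are $\gtrsim N^{-\alpha}$, and $\st(0)\lesssim|V|^2N^{2-\alpha}$. So admissibility and (R1) show that the errors $\bigl||f_u-f_z|-|u-z|\bigr|$ average to $O(N^{1-\kappa})$ over all pairs. By averaging, some anchor tuple has errors $O(N^{1-\kappa})$ among its members, and also on average between each member and $V$. Comparing Gram matrices, we find an isometry after which $|f_{p_i}-p_i|\lesssim N^{1-\kappa}$ for all $i$. Then \eqref{eq:tri} gives
\[
\avg_{z\in V}|g_z|\lesssim N^{1-\kappa}.
\]
Let $u$ maximize $|g_u|$, and put $m=|g_u|$ and $r=N^{1-\kappa/4}$. We show that $m\le r$. We will use
\begin{equation}\label{eq:farg}
\sum_{|z-u|>r}w_{uz}|g_z|\lesssim r^{-\alpha}\l N^dN^{1-\kappa}\le\l N^{d-\alpha}N^{1-\kappa/2}.
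\end{equation}

\emph{Case $\alpha<d$.} The vertices within distance $r$ of $u$ have weight $\lesssim\l r^{d-\alpha}$, by (R3) and the bound for annuli. With (R1) and \eqref{eq:farg} this gives
\[
\Phi_u(u)\lesssim\sum_zw_{uz}\bigl(|g_z|^2+N^{8/5}\bigr)\lesssim\l N^{d-\alpha}\bigl(o(m^2)+mN^{1-\kappa/2}+N^{8/5}\bigr).
\]
Averaging \eqref{eq:tri} over all anchor tuples gives $\avg_z\bigl||f_u-z|-|u-z|\bigr|\gtrsim m$. By the Cauchy--Schwarz inequality,
\[
\Phi_u(f_u)\gtrsim\l N^{d-\alpha}\bigl(cm-CN^{1-\kappa}\bigr)_+^2 .
\]
Since $\Phi_u(f_u)\le\Phi_u(u)+1$, we get $m\lesssim N^{1-\kappa/2}$.

\emph{Case $\alpha=d=2$.} Suppose $m>r$. Put $n=g_u/m$, $\nu=\dir(u-z)$ and $s=|z-u|$. For every $z$,
\[
n\cdot F_{uz}\ge w_{uz}\bigl(m-|g_z|-Cd_0(u,z)\bigr),
\]
and $m-|g_z|\ge0$. We use this for $s\le8m$. By (R3), the terms $w_{uz}d_0(u,z)$ in this range sum to $O(\l m)$. For $s>8m$ we expand around $u-z$, using $|g_u-g_z|\le2m$, and get
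\[
n\cdot F_{uz}\ge w_{uz}\bigl(m(n\cdot\nu)^2-|g_z|-Cm^2/s-CN^{4/5}\bigr).
\]
The last two terms again sum to $O(\l m)$. By \eqref{eq:stiff} and \eqref{eq:farg},
\[
n\cdot\sum_zF_{uz}\ge m\sum_{|z-u|>r}w_{uz}(n\cdot\nu)^2-C\l m\ge\l m\,(c\kappa\log N-C).
\]
This contradicts \eqref{eq:balance}.
\end{proof}

\subsection{The Local Shape}
We keep the isometry of Proposition~\ref{prop:global}. For $\beta\in(9/10,1)$ and $\tau\ge1$, put $\rho_\tau(u,v)=|u-v|+R(u)+R(v)+\tau$ and consider the property
\begin{equation}\label{eq:holder}
|g_u-g_v|\le\rho_\tau(u,v)^\beta\qquad\text{for all }u,v\in V.
\end{equation}
In this subsection the implied constants do not depend on $\beta$ or $\tau$.

\begin{lemma}\label{le:far}
Suppose \eqref{eq:holder} holds, with $\tau$ large in terms of $\beta$. Let $u,v,z\in V$, $\rho=\rho_\tau(u,v)$, $s=|z-u|>4\rho$ and $\nu=\dir(u-z)$. Then
\[
F_{uz}-F_{vz}=w_{uz}\Bigl[\bigl(\nu\cdot(g_u-g_v)-\Delta_z(u,v)\bigr)\nu+O\bigl(\rho^\beta(\rho/s)^{1-\beta}\bigr)\Bigr].
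\]
\end{lemma}

\begin{proof}
Since $R$ is Lipschitz, $|g_u-g_z|$ and $|g_v-g_z|$ are $O(s^\beta)$. This is a small multiple of $s$, because $s>\tau$. Put $A_u=|f_u-f_z|-d_0(u,z)$ and $\nu_u=\dir(f_u-f_z)$, and likewise for $v$. Then $A_v=O(s^\beta)$, $\nu_u=\nu+O(s^{\beta-1})$, and
\[
F_{uz}-F_{vz}=w_{uz}(A_u-A_v)\nu_u+A_v(w_{uz}\nu_u-w_{vz}\nu_v).
\]
Both $|f_u-f_v|$ and $d_0(u,v)$ are $O(\rho)$. So the second summand is $w_{uz}\,O(\rho s^{\beta-1})$, and $\rho s^{\beta-1}=\rho^\beta(\rho/s)^{1-\beta}$. For the first summand, let
\[
\xi=\frac{f_u+f_v-2f_z}{|f_u-f_z|+|f_v-f_z|},\qquad\xi_0=\frac{u+v-2z}{|u-z|+|v-z|}.
\]
We have the exact identity
\[
A_u-A_v=(g_u-g_v)\cdot\xi+(u-v)\cdot(\xi-\xi_0)-\Delta_z(u,v).
\]
Here $\xi-\xi_0=O(s^{\beta-1})$ and $\xi_0-\nu=O(\rho/s)$. Also $\Delta_z(u,v)=O(\rho^\beta)$ by Lemma~\ref{le:cancel}. The assertion follows.
\end{proof}

We now examine a pair at which \eqref{eq:holder} is tight. This device is familiar from regularity theory for elliptic equations~\cite{IL}.

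\begin{theorem}\label{th:rigid}
There are $\beta<1$ and $\tau_0$, depending only on $W,\alpha,\eta$, such that every $\eta$-admissible layout satisfies, after division by $\mu$ and an isometry,
\[
|(f_u-f_v)-(u-v)|\le\bigl(|u-v|+R(u)+R(v)+\tau_0\bigr)^\beta\qquad\text{for all }u,v\in V.
\]
\end{theorem}

\begin{proof}
We will choose $\beta$ close to one, and then $\tau_0$ large. Let $\tau\ge\tau_0$ be minimal such that \eqref{eq:holder} holds, and suppose $\tau>\tau_0$. Then some pair $u,v$ has $g_u-g_v=\rho^\beta n$, where $\rho=\rho_\tau(u,v)$ and $|n|=1$. If $\beta\ge1-\theta/4$, Proposition~\ref{prop:global} gives $\rho\le N^{1-\theta/2}$. We estimate $n\cdot\sum_z(F_{uz}-F_{vz})$ from below.

\emph{Far vertices, $|z-u|>4\rho$.} By Lemmas~\ref{le:cancel} and~\ref{le:far},
\[
n\cdot(F_{uz}-F_{vz})\ge w_{uz}\,\rho^\beta\bigl[(n\cdot\nu)^2-C\tau_0^{9/10-\beta}-C(\rho/s)^{1-\beta}\bigr].
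\]
Since $s^{d-\alpha}$ is nondecreasing, the mean of $(\rho/s)^{1-\beta}$ on $[\rho,N]$ with respect to $s^{d-\alpha}ds/s$ is at most its mean with respect to $ds/s$. The latter is at most $1/((1-\beta)\log(N/\rho))=o(1)$. By \eqref{eq:stiff}, for large $\tau_0$ the far vertices contribute at least $c_1\rho^\beta D(\rho)$. Here $c_1>0$ does not depend on $\beta$.

\emph{Near vertices, $|z-u|\le4\rho$.} Tightness of the pair $u,v$ gives
\[
n\cdot(g_u-g_z)=\rho^\beta-n\cdot(g_z-g_v)\ge\rho^\beta-(\rho+2|u-z|)^\beta\ge-2|u-z|.
\]
Hence $n\cdot F_{uz}\ge-Cw_{uz}d_0(u,z)$. We use this for $|z-u|\le\rho^\beta$. Since $\rho^\beta\ge\sqrt{R(u)}$, property (R3) bounds the total loss by $C\l\rho^{d-\alpha}\rho^\beta$. For the other near vertices, \eqref{eq:holder} and (R1) give $|F_{uz}|\lesssim w_{uz}\rho^\beta$. They lie in $O(1+(1-\beta)\log\rho)$ dyadic annuli, each of weight $\lesssim\l\rho^{d-\alpha}$. The same bounds hold for $-n\cdot F_{vz}$, with annuli centered at $v$. So the near vertices contribute at least
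\[
-C\l\rho^{d-\alpha}\rho^\beta\bigl(1+(1-\beta)\log N\bigr)\ \ge\ -C\rho^\beta D(\rho)\,\frac{1+(1-\beta)\log N}{\theta\log N}.
\]

Choose $\beta$ with $C(1-\beta)/\theta\le c_1/4$. The total is then at least $c_1\rho^\beta D(\rho)/2$, which tends to infinity. This contradicts \eqref{eq:balance}.
\end{proof}

From now on constants may also depend on $\eta$.

\section{Counting Crossings}\label{sec:cr}

\subsection{The Upper Bound}
The \emph{rank} of an edge, or of a pair of edges, is the largest value of $R$ at an endpoint.

\begin{proposition}\label{prop:upper}
For $M\ge1$, the number of pairs of rank at least $M$ counted by $\tcr(f,L)$ is $O(\l^4N^{2d-2}/M)$. If $d=2$, the four endpoints of a counted pair of rank $r$ lie within distance $O(r)$ of each other.
\end{proposition}

\begin{proof}
Fix an edge $e=uv$ of rank $r$. We count the edges of rank at most $r$ that meet it in the drawing. If $e$ is not in the largest component, (R4) and (R2) give $O(\l^2r^{2d})$ of them, all within distance $O(r)$.

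Otherwise, by Theorem~\ref{th:rigid}, all the edges concerned have length $O(r)$ in the layout. So their endpoints $u'$ satisfy $R(u')\le r$ and $\bigl|(f_{u'}-f_u)|_L\bigr|\lesssim r$. Tile $L^\perp$ by unit cubes. Their preimages cut $\Omega$ into $O(N^{d-2})$ slices. For two such endpoints $u',u''$ in one slice, Theorem~\ref{th:rigid} gives
\[
|u'-u''|\le\bigl|(u'-u'')|_L\bigr|+\sqrt d\le Cr+(|u'-u''|+Cr)^\beta,
\]
so $|u'-u''|\lesssim r$. For $d=2$ there is only one slice, which proves the second assertion. By (R2), each slice accounts for $O(\l^2r^{2d})$ edges.

For $x\in Z$, there are $O(\l^2R(x)^{2d})$ edges with an endpoint in $B(x,1)$, and their rank is at most $R(x)+2$. By \eqref{eq:moment}, the number of pairs in question is
\[
\lesssim\l^4N^{d-2}\sum_{x\in Z,\ R(x)+2\ge M}R(x)^{4d}\lesssim\l^4N^{2d-2}/M.\qedhere
\]
\end{proof}

\subsection{The Lower Bound}

\begin{proposition}\label{prop:lower}
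With high probability, $\tcr(G)\gtrsim\l^4N^{2d-2}$.
\end{proposition}

\begin{proof}
A full cube contains a clique of size $q\asymp\l$, where $q\ge5$. Counting copies of $K_5$ gives $\tcr(K_q)\ge\binom q4/5$. For $d=2$ there are $\gtrsim N^2$ full cubes with high probability, and we are done.

Let $d\ge3$, and take a box of $\asymp N^d$ cubes in $\Omega$. Give each cube $2d$ independent coins, one for each face, coupled so that the cube is full exactly if some coin shows heads. Open the bond between neighboring cubes if both coins at their common face show heads. This is Bernoulli bond percolation, and open bonds join full cubes. For large $\l_0$ we can thin it to a fixed supercritical parameter. Let $\Gamma$ be its largest cluster.

By (T5), each connected $S\subset\Gamma$ with $|S|\le|\Gamma|/2$ has $\gtrsim|S|/N$ boundary edges; for the sets below the size threshold, one edge suffices. Summing over components extends this to all $S$ of that size. So every partition of $\Gamma$ with both parts of size at least $|\Gamma|/4$ cuts $\gtrsim N^{d-1}$ edges.

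Form $H\subset G$ by choosing $q$ vertices in each cube of $\Gamma$, and joining them completely along the edges of $\Gamma$. Take the partition of $H$ from (T4). Choosing one of the $q$ vertices in each cube independently induces a partition of $\Gamma$. By Chebyshev's inequality, both parts have size at least $|\Gamma|/4$ with probability at least $1/2$. Taking expectations, the partition of $H$ cuts $\gtrsim q^2N^{d-1}$ edges. Thus $\tcr(H)+q^3N^d\gtrsim q^4N^{2d-2}$. As $d\ge3$, the term $q^3N^d$ is negligible.
\end{proof}

Propositions~\ref{prop:upper} (with $M=1$) and~\ref{prop:lower} prove Theorem~\ref{th:main}.

\section{Asymptotic Optimality in the Plane}\label{sec:sharp}

Let $d=2$ and $\l\to\infty$. For a small constant $h$, tile the plane by \emph{cells} of side $h$. A cell is \emph{balanced} if it lies in $\Omega$ and contains between $(1-h)\l h^2$ and $(1+h)\l h^2$ vertices. With high probability, all but $o(N^2)$ of the cells meeting $\Omega$ are balanced. Throughout this section, $o(1)$ refers to $t\to\infty$ with all auxiliary constants fixed.

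\subsection{Accuracy below the Edge Length}
Choose a large integer $\Lambda$, then $J\gg\Lambda$, and then $h\ll1/(J\Lambda)$ with $1/h$ an integer. Group the cells into squares of side $\Lambda$. A square $Q$ is \emph{good} if $R\le\Lambda$ on $Q$ and all cells within distance $3J$ of $Q$ are balanced. By \eqref{eq:moment}, the good squares cover $\Omega$ up to an area of $O(N^2/\Lambda)$. By (R4), their vertices belong to $V$.

Graph distances are integers, so a single remote vertex locates $u$ only up to a rounding error. The next lemma shows that the rounding errors from different directions cancel.

\begin{lemma}\label{le:fine}
For each good square $Q$ there is a vector $g_Q$ with
\[
\avg_{u\in V\cap Q}|g_u-g_Q|\lesssim\Lambda^{-1/4}.
\]
\end{lemma}

\begin{proof}
Fix a vertex $x\in Q$ and put $\rho_1=\sqrt{\log N}$. Call $z\in V$ \emph{remote} if $|z-x|>\rho_1$. Let $\E_z$ be the average over remote $z$ with weights $w_{xz}$. Put
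\[
\nu_z=\dir(x-z),\qquad\varphi_z(u)=d_G(u,z)-\nu_z\cdot u .
\]

\emph{Step 1: a formula for $g$.} For $u\in Q$, Theorem~\ref{th:rigid} gives $|F_{uz}|\lesssim\Lambda w_{uz}d_0(u,z)$. By (R3), the vertices that are not remote exert a total force $O(\Lambda\l\rho_1^{3-\alpha})=o(D(\rho_1))$ on $u$. Let $u,v\in Q$ and let $z$ be remote. Then $w_{uz}=(1+o(1))w_{xz}$ and $\dir(u-z)=\nu_z+o(1)$. Since $\mu\to1$, we also have $\Delta_z(u,v)=\varphi_z(u)-\varphi_z(v)+o(1)$. So \eqref{eq:balance} and Lemma~\ref{le:far} give
\[
\E_z[\nu_z\nu_z^{\mathsf T}]\,(g_u-g_v)=\E_z\bigl[(\varphi_z(u)-\varphi_z(v))\nu_z\bigr]+o(1).
\]
By \eqref{eq:stiff}, the matrix on the left has a bounded inverse. It remains to show that $u\mapsto\E_z[\varphi_z(u)\nu_z]$ is constant on $Q$ up to an average error of $O(\Lambda^{-1/4})$.

\emph{Step 2: $\varphi_z$ is a sawtooth.} Let $p$ be as in Lemma~\ref{le:straight}, for $u,z$ and $a=J$. We have $d_G(u,p)\ge|u-p|$. Cut $[v,p]$ into $\lceil|v-p|/(1-3h)\rceil$ equal steps, and pick vertices in the cells of the division points. This shows $d_G(v,p)\le|v-p|+1+O(Jh)$. Therefore
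\begin{align*}
d_G(v,z)-d_G(u,z)&\le|v-p|-|u-p|+1+O(Jh)\\
&=\nu_z\cdot(v-u)+1+O\bigl(Jh+\Lambda^2/J+\Lambda J^{-1/10}\bigr)+o(1).
\end{align*}
By the choice of $J$ and $h$, the oscillation of $\varphi_z$ on $V\cap Q$ is at most $1+1/\Lambda$. Let $c_z$ be its minimum. As $d_G$ is an integer, $\varphi_z(u)-c_z$ equals the fractional part $\{-\nu_z\cdot u-c_z\}$, except that it may be larger by one if this fractional part is at most $1/\Lambda$. The exception concerns a fraction $O(1/\Lambda)$ of the vertices of $Q$, because the cells are balanced. With $\chi_z(y)=\{-\nu_z\cdot y-c_z\}-\frac12$ we obtain
\[
\avg_u\bigl|\varphi_z(u)-c_z-\tfrac12-\chi_z(u)\bigr|\lesssim1/\Lambda .
\]

\emph{Step 3: cancellation.} Suppose the angle between $\nu_z$ and $\pm\nu_{z'}$ is at least $\Lambda^{-1/2}$. The discontinuity lines of $\chi_z$ and $\chi_{z'}$ cut the plane into parallelograms of diameter $O(\Lambda^{1/2})$. On each of them $\chi_z\chi_{z'}$ has integral zero. So its mean over $Q$ is $O(\Lambda^{-1/2})$. Its average over the vertices of $Q$ differs from this mean by $O(h)$.

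Given $z'$, the vertices $z$ with a smaller angle form a fraction $O(\Lambda^{-1/2})+o(1)$ of the remote weight. To see this, cover the corresponding two sectors of an annulus of radius $s$ by balls of radius $C\sqrt s$, and use (R2). Hence
\[
\avg_u\bigl|\E_z[\chi_z(u)\nu_z]\bigr|^2\le\E_z\E_{z'}\Bigl|\avg_u\chi_z(u)\chi_{z'}(u)\Bigr|\lesssim\Lambda^{-1/2}.\qedhere
\]
\end{proof}

\subsection{The Sharp Upper Bound}
With respect to Lebesgue measure on the endpoints, the unordered pairs of intersecting segments of length at most one have measure $\pi/9$ per unit area. This is the planar constant of~\cite{CDR}, and it reappears in the next subsection.

\begin{proposition}\label{prop:sharpupper}
With high probability, $\tcr(f)\le(\pi/9+o(1))\l^4N^2$ for all $\eta$-admissible $f$.
\end{proposition}

\begin{proof}
Fix a large $M$, and let $\Lambda\gg M$. By Proposition~\ref{prop:upper}, the pairs of rank at least $M$ contribute $O(\l^4N^2/M)$. Every other counted pair has diameter $O(M)$ in $\Omega$. By (R2), at most $O(\l^4M^8)$ of them have an endpoint in a given unit square. So those not contained in a single good square contribute $O(\l^4N^2M^9/\Lambda)$.

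Call a vertex $u$ of a good square $Q$ \emph{exceptional} if $|g_u-g_Q|>\Lambda^{-1/8}$. By Lemma~\ref{le:fine}, the exceptional vertices form a fraction $O(\Lambda^{-1/8})$ of the vertices of $Q$. Each belongs to $O(\l^3M^2)$ of the remaining pairs. So pairs with an exceptional endpoint contribute $O(\l^4N^2M^2\Lambda^{-1/8})$.

In every pair still left, the two original segments in $\Omega$ come within distance $2\Lambda^{-1/8}$ of each other. As the cells are balanced, a good square contains at most $(\pi/9+\gamma_\Lambda)\l^4\Lambda^2$ such pairs, where $\gamma_\Lambda\to0$ as $\Lambda\to\infty$ by dominated convergence. There are at most $N^2/\Lambda^2$ good squares. Let $\Lambda\to\infty$ and then $M\to\infty$.
\end{proof}

\subsection{The Sharp Lower Bound}
In terms of the numbers $n$ and $m$ of vertices and edges, $\frac\pi9\l^4N^2\sim\frac8{9\pi^2}m^3/n^2$. Lepsveridze and Sol\'e-Pi~\cite{LS} obtained this constant as a lower bound for straight-line drawings with uniformly distributed vertices. They also showed that it fails for general drawings of general graphs. So no version of the crossing lemma can give the bound we need. We instead embed a random $K_5$, in the spirit of Leighton's embedding method~\cite{Le}.

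\begin{proposition}\label{prop:sharplower}
With high probability, $\tcr(G)\ge(\pi/9-o(1))\l^4N^2$.
\end{proposition}

\begin{proof}
Fix small $h,\vartheta>0$ and a drawing of $G$ with $X=\tcr(G)$ crossings.

\emph{Tracks.} A \emph{track} is a two-sided arithmetic progression in the plane with step length $a\in[2h,1-3h]$. It is specified by the direction $\omega\in[0,\pi)$ and the offset $p\in\R$ of its line, by $a$, and by a phase $\psi\in[0,a)$. Give tracks the measure $a\,dp\,d\omega\,da\,d\psi$. By polar coordinates, the pairs of consecutive points are then distributed according to Lebesgue measure. In particular, the tracks with a step between two given cells have measure at most $h^4$.

Give ordered pairs of tracks half the product measure, and keep only those with $|\sin(\omega_1-\omega_2)|\ge\vartheta$. Let $x$ be the intersection point of their lines. We have $dp_1dp_2=|\sin(\omega_1-\omega_2)|\,dx$ and $\int_0^1a^2da=1/3$. So the measure of these pairs, per unit area of $x$, is
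\[
\frac12\cdot\frac19\int_0^\pi\!\!\int_0^\pi|\sin(\omega_1-\omega_2)|\,d\omega_1d\omega_2-O(h+\vartheta)=\frac\pi9-O(h+\vartheta).
\]

\emph{A random $K_5$.} Fix a straight-line drawing of $K_5$ with exactly one crossing and no two parallel edges. After an affine map, its crossing edges lie on the coordinate axes. Let $\Lambda$ be a large constant. Given a pair of tracks, map this drawing affinely so that the origin goes to $x$, and the unit vectors go to vectors of length $\Lambda$ in the directions $\omega_1,\omega_2$. Any two independent edges other than the crossing pair are now at distance $\gtrsim_\vartheta\Lambda$, and form an angle $\gtrsim_\vartheta1$.

Move the ends of the crossing edges to the nearest points of their tracks, and subdivide these edges at the track points. Subdivide the other eight edges into steps of length between $1/4$ and $1/2$. We keep only those $x$ for which all cells within distance $C\Lambda$ are balanced. They cover an area of $(1-o(1))N^2$. Replace each corner and each subdivision point, independently, by a uniformly random vertex in its cell. The ten edges become walks in $G$.

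The two \emph{track walks} share a vertex with probability $o(1)$, since $\l\to\infty$. All other pairs of independent walks are vertex-disjoint. By (T3), with probability $1-o(1)$, some crossing of our drawing of $G$ occurs between edges of two independent walks.

\emph{Counting.} Fix a crossing between edges $e,e'$ of $G$. The measure of the outcomes in which they lie on the two track walks, in either order, is at most
\[
\Bigl(\frac{h^4}{((1-h)\l h^2)^2}\Bigr)^2=(1+O(h))\l^{-4}.
\]
They can lie on another pair of independent walks only if their distance in $\Omega$ belongs to an interval $I_\Lambda=[c_\vartheta\Lambda,C\Lambda]$. In that case two transversal edges of the mapped $K_5$ must pass within distance $O(1)$ of $e$ and $e'$. Given $\omega_1,\omega_2$, this confines $x$ to a set of area $O_\vartheta(1)$. Given the tracks, both edges are used with probability $O_h(\l^{-4})$. So these outcomes have measure at most $C_{h,\vartheta}\l^{-4}$, where the constant does not depend on $\Lambda$.

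Fix $J$ large values of $\Lambda$ whose intervals $I_\Lambda$ are disjoint. For one of them, at most $X/J$ crossings have their distance in $I_\Lambda$. With this value,
\[
\Bigl(\frac\pi9-O(h+\vartheta)-o(1)\Bigr)N^2\le\Bigl(1+O(h)+\frac{C_{h,\vartheta}}J\Bigr)\l^{-4}X .
\]
Let $J\to\infty$ and then $h,\vartheta\to0$.
\end{proof}

Propositions~\ref{prop:sharpupper} and~\ref{prop:sharplower} prove Theorem~\ref{th:sharp}.

\section{Finding an Admissible Layout}\label{sec:alg}

\begin{proof}[Proof of Theorem~\ref{th:alg}]
Given $p_0,\dots,p_d\in V$, define for $u\in V$ and $1\le i\le d$
\[
b_i(u)=\tfrac12\bigl(d_G(p_0,p_i)^2+d_G(p_0,u)^2-d_G(p_i,u)^2\bigr),
\]
and let $A$ be the matrix $(b_i(p_j))_{i,j=1}^d$. If $A$ is positive definite, trilateration returns $f_u=A^{-1/2}b(u)$. With Euclidean distances in place of $d_G$, this formula is an isometry.

For an anchor tuple the eigenvalues of $A$ are $\asymp N^2$. By (R1), the entries of $A$ and $b(u)$ differ by $O(N^{9/5})$ from $\mu^2$ times their Euclidean values. So $f/\mu$ is within $O(N^{4/5})$ of an isometry, and each term $|f_u-f_z|-d_G(u,z)$ is $O(N^{4/5})$. By (R3), \eqref{eq:moment} and the bound for annuli, the weights sum to at most $|V|^2N^{-\alpha}(\log N)^C$. Moreover $\st(0)\gtrsim|V|^2N^{2-\alpha}$. Hence
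\[
\st(f)\le N^{-2/5}(\log N)^C\,\st(0)\le\tfrac12\d^{1/3}\,\st(0).
\]
Every settled layout whose stress is at most twice this bound is $\frac13$-admissible. This includes the global minimizers.

The algorithm tries at most $|V|^{d+1}$ tuples and rounds the best layout to a grid of mesh $|V|^{-C}$. Its stress is at most $\st(0)\le|V|^4$. While this holds, the layout has polynomially bounded diameter, and the stress has a polynomial Lipschitz constant. So if some move gains more than $1/|V|$, a search over polynomially many grid points finds a move that gains at least $1/(2|V|)$. We make such moves until none is found. After at most $2|V|^5$ moves the layout is settled, and hence $\frac13$-admissible.
\end{proof}

\section{Conclusion}

For planar random geometric graphs of large enough mean degree, minimizing stress approximates the crossing number within a constant factor, and it is asymptotically optimal in the dense regime. In higher dimension, the constant factor holds for stress minimization in $\R^d$ followed by any projection.

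Two cases are not covered. First, we need $\l\ge\l_0$, and we expect Theorem~\ref{th:main} to hold for every fixed $\l$ above the percolation threshold. Second, for $d\ge3$ we do not know whether minimizing stress directly in the plane gives a constant factor. The optimal layout is then far from an isometry, and for related objectives it can be discontinuous~\cite{MP}, so the argument of Section~\ref{sec:stress} does not apply.

\end{document}
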